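# Intuitionistic K, K4, S4 and GL are Tower-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of the intuitionistic modal logics IK, IK4, IS4 and IGL. All four are TOWER-complete, and so are their ◇-free fragments. The lower bound proves the conjecture that IK is not elementary. The upper bounds for the transitive logics are primitive recursive and do not use Kruskal's theorem. We also show that IK at modal depth d is d-EXPSPACE-complete, and that the one-variable fragment of intuitionistic predicate logic is EXPSPACE-complete.

## 1. Introduction

Kakutani [Ka] gives λ-calculi for intuitionistic implication with the axiom K and necessitation, presented as the box fragment of IK. Constructive modal logics of this kind have ordinary sequent calculi and lie in PSPACE (see [GO]). The full logic IK [FS, PS, Si] is much less well understood. Once ⊥ is present, it proves more than the constructive systems even without ◇ [DM].

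**Previously known results.**

- IK is decidable [Si]. The best lower bound I know for any of the four logics is PSPACE-hardness, inherited from intuitionistic logic [St]. Gao and Olivetti [GO] record in 2026 the conjecture that IK is non-elementary, and state that its lower bound is open.
- Decidability of IK4 and IS4 was open for about thirty years. It was proved by Girlando, Kuznets, Marin and Straßburger [GKMS], who correct a 2023 paper, and for IK4 also by Piazza [Pi] and Fernández-Duque [FD]. The last paper also reports decidability of IGL. It notes that Kruskal's theorem occurs in all known proofs for IK4 and IS4 and "is likely to be required in some sense". I know of no earlier primitive recursive bound.
- The complexity of MIPC, the one-variable fragment of intuitionistic predicate logic, is listed as unknown in [RS].
- Some classical product logics are non-elementary [GJL], and S4×S5 is EXPSPACE-complete [HK]. These lower bounds concern constant domains and non-persistent valuations, so they do not apply here.

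Put exp₀(n) = n and exp_{k+1}(n) = 2^{exp_k(n)}. The class d-EXPSPACE is space exp_d(n^{O(1)}). The class TOWER is time exp_{e(n)}(1) with e elementary, and hardness for it refers to elementary reductions [Sc]. A TOWER-hard problem is not elementary.

**Theorem 1.** IK, IK4, IS4 and IGL are TOWER-complete, and so are their ◇-free fragments. Every set of formulas between IK and IS4, or between IK and IGL, has a TOWER-hard ◇-free fragment.

**Theorem 2.** For each d ≥ 1, IK restricted to modal depth at most d is d-EXPSPACE-complete under polynomial-time reductions, with or without ◇. MIPC is EXPSPACE-complete.

Consequently, no elementary translation reduces even the ◇-free fragment of IK to inhabitation in Kakutani's calculi. Moreover, in any sound and complete term calculus for that fragment with elementary-time type checking, the smallest inhabitants of types have no elementary size bound. Otherwise exhaustive search would be an elementary decision procedure.

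**Methods and credit.** The lower bound uses Stockmeyer's nested counters, a tiling game in the style of Chlebus, and Friedman's translation. Its main new tool is Lemma 4, which imposes non-local closure rules on a model despite persistence. The upper bounds use quasimodels and Fine's selection of maximal points, which [FD] also uses. Their main new step is an elementary bound on the depth of transitive countermodels (Section 5).

## 2. Preliminaries

Formulas are built from atoms and ⊥ by ∧, ∨, →, □, ◇. A *birelational model* has a preorder ≤, a relation R and an upward closed valuation, and satisfies:

- **(FC)** if x ≤ x′ and xRy, then x′Ry′ for some y′ ≥ y;
- **(BC)** if xRy and y ≤ y′, then x′Ry′ for some x′ ≥ x.

Write x ≺ y if x ≤ x′Ry for some x′. The propositional connectives have their Kripke clauses. A point x forces □A if every y with x ≺ y forces A. It forces ◇A if some R-successor forces A. Forcing is persistent along ≤.

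IK is the logic of all such models. IK4 requires R to be transitive, and IS4 requires it to be reflexive and transitive. IGL requires R to be transitive with no infinite ascending ≺-chain [DGM].

We use two standard completeness facts [FS, PS, Si].

**Fact A.** The prime theories of IK4 form a transitive birelational model in which forcing is membership and every non-theorem is refuted. Here ≤ is inclusion, and xRy means {A : □A ∈ x} ⊆ y and {◇A : A ∈ y} ⊆ x.

An *expanding model* assigns a classical Kripke structure to each world w of a poset, with domain, relation and valuation growing with w. It is a birelational model on the pairs (w,x), where ≤ changes w and R changes x.

**Fact B.** IK is complete for expanding models.

MIPC is the logic of the expanding models whose relations are universal [Bu].

A *tree model of height d* is an expanding model whose structures T_w are trees of height at most d with a common root. By Fact B, a non-theorem of IK of modal depth at most d fails at the root of such a model. Indeed, take as nodes at w the paths of length at most d from the refuting element.

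## 3. The lower bound

Fix d ≥ 1. In this section trees have height at most d, and their nodes carry sets of atoms.

### 3.1 Queries and rules

Each variable x has a depth |x| ≤ d and ranges over the nodes of that depth. *Queries* are given by

θ ::= true | false | p(x) | xRy | θ∧θ | θ∨θ | ∃x θ | ∀_j(p,p′) θ,

where |y| = |x|+1 in xRy. They are evaluated classically in a single tree. The last form says that θ holds whenever p and p′ are reinterpreted as two sets whose union contains all nodes of depth j.

Queries are *monotone*: they stay true when nodes or labels are added. For the last form, restrict a colouring of the larger tree to the smaller one.

Rename bound variables and bound atoms apart. Using fresh atoms q, m_x, r_x, define a formula θ*, to be evaluated at the root. The translation commutes with ∧ and ∨, and

- true* = q→q and false* = q;
- p(x)* = ◇^{|x|}(m_x ∧ p);
- (xRy)* = ◇^{|x|}(m_x ∧ ◇m_y);
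- (∃x θ)* = (θ* → □^{|x|} r_x) → ◇^{|x|}(m_x → r_x);
- (∀_j(p,p′) θ)* = □^j(p ∨ p′) → θ*.

**Lemma 3.** Let θ have free variables among x₁,…,x_k.

(a) In any tree model, if T_w ⊨ θ[a₁,…,a_k] and each a_i carries m_{x_i} at w, then the root forces θ* at w.

(b) If T ⊭ θ[a₁,…,a_k], then θ* fails at the root in the least world of some tree model with the following properties. Every world has the nodes of T, the free atoms of θ are as in T, and m_{x_i} holds exactly at a_i.

*Proof.* (a) We use induction on θ. Only the quantifiers need comment.

For ∃x θ, let a be a witness, and let w′ ≥ w force θ* → □^{|x|}r_x. In any later world where a carries m_x, monotonicity and induction give θ*, so a carries r_x. Thus a forces m_x → r_x at w′.

For ∀_j(p,p′)θ, let w′ ≥ w force □^j(p∨p′). The query holds in T_{w′} by monotonicity. So θ holds there with the actual values of p and p′, and induction applies.

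(b) Unspecified atoms are false. One world suffices for atomic queries. For a conjunction, use the model of a false conjunct. For a disjunction, put a new least world beneath the two models; by persistence it refutes both disjuncts. For ∀_j, choose a falsifying colouring and keep it constant.

For ∃x θ, take a model K_a for each node a of depth |x|, and put a new least world beneath all of them. Make r_x true, at all nodes, in exactly those worlds whose root forces θ*. This valuation is persistent, and r_x does not occur in θ*. The least world forces θ* → □^{|x|}r_x. For each a, the least world of K_a refutes m_x → r_x at a. ∎

A *rule* has the form θ(x) ⇒ p(x). A tree model *obeys* it if, in each T_w, every node satisfying θ carries p. Call a formula *special* if it contains no ⊥ and all its occurrences of ◇ are positive.

**Lemma 4.** Let finitely many rules be given, and let φ be a formula of modal depth at most d without ⊥ and ◇. One can compute in polynomial time (with d in unary) a special formula Ψ of modal depth at most d such that Ψ ∉ IK iff φ fails at the root of some tree model of height d obeying the rules.

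*Proof.* Let the rules be θ_i(x_i) ⇒ p_i(x_i), with variables renamed apart. Take fresh atoms o and r_i. Let φ° result from φ by replacing each atom p by p∨o. Put Ψ = H → φ°, where H is the conjunction of

1. ◇^j o → o and o → □^j o, for 1 ≤ j ≤ d;
2. θ_i* → □^{|x_i|} r_i, for each i;
3. □^{|x_i|}((m_{x_i} → r_i) → p_i ∨ o), for each i.

By inspection Ψ is special.

In a tree model satisfying (1), each world has o at all nodes or at none. In worlds of the first kind, ψ° holds everywhere for every subformula ψ of φ. Induction on ψ now gives:

(†) In an o-free world, ψ° holds at a node iff ψ holds there in the submodel of o-free worlds.

Suppose Ψ ∉ IK. Take a tree model whose least world forces H and refutes φ°. Its o-free part refutes φ by (†). If a satisfies θ_i in an o-free world, then a forces m_{x_i} → r_i by Lemma 3(a) and (2). So a carries p_i by (3), and the o-free part obeys the rules.

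Conversely, let K obey the rules and refute φ. Make all auxiliary atoms false in K. Consider any w, i and node a of depth |x_i| that lacks p_i at w. Then T_w ⊭ θ_i[a]. Attach above w the model given by Lemma 3(b), with o true throughout it.

After all attachments, make r_i true at all nodes in exactly the worlds whose root forces θ_i*. Then (1) and (2) hold. Clause (3) holds in attached worlds because of o. It holds in old worlds because a node lacking p_i refutes m_{x_i} → r_i, as its attached model shows. By (†), φ° fails. ∎

### 3.2 Numbers

Fix an even n ≥ 2. Put N_{−1} = n and N_k = 2^{N_{k−1}}. A node of depth j has *level* d−j. A node x of level k < d *represents* a number less than N_k, with binary digits e_j for j < N_{k−1}, if:

- for k = 0, it carries the atom a_j^{e_j} for each j;
- for k > 0, it has for each j a child that represents j and carries the atom b^{e_j}.

Representation is persistent, and a node may represent several numbers. A node representing i is *exact with value i* if, in addition:

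- for k = 0, it carries no other atom a_j^e;
- for k > 0, every child is exact, and a child of value j carries b^{e_j} but not b^{1−e_j}.

Consider first-order sentences α(X₁,…,X_m) about m ≥ 1 binary words of equal length. Their variables range over positions. Their predicates are <, =, "the position lies in the upper half", and X_i, meaning "the i-th word has digit 1 here". A query θ(x₁,…,x_m) *expresses* α at level k if:

- **(E1)** θ holds of any nodes that represent numbers satisfying α;
- **(E2)** if θ holds of exact nodes, their values satisfy α.

**Lemma 5.** For each fixed α, a query expressing α at level k can be constructed in time 2^{O(k)}(n+d)^{O(1)}.

*Proof.* Put α in negation normal form, and eliminate negated order and equality atoms. At level 0, expand the quantifiers. This gives a positive Boolean combination of atoms a_j^e(x_i) and constants.

Let k > 0. Seven relations on numbers are given by fixed first-order sentences: equality, order, successor, being first, being last, and lying in the upper or in the lower half. By induction we have queries Eq, Succ, First, Last, and so on, expressing them at level k−1.

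We translate the subformulas of α, with level-(k−1) nodes standing for positions, and maintain (E1) and (E2). Literals about positions alone use the queries just listed. The literal X_i(c) becomes

∃c′(x_i R c′ ∧ Eq(c,c′) ∧ b¹(c′)),

and its negation uses b⁰ instead. Conjunction and disjunction are unchanged. An existential quantifier ranges over the children of x₁. These steps clearly preserve (E1) and (E2).

If θ(c) translates the scope of a universal quantifier, translate the quantified formula as

∀_{|c|}(red,blue) ∃c [ x₁Rc ∧ ( (red(c) ∧ Last(c)) ∨ (blue(c) ∧ θ(c) ∧ (First(c) ∨ ∃c′(red(c′) ∧ Succ(c′,c)))) ) ].

For (E1), choose children c₀, c₁, … of x₁ representing all the positions. Under any colouring, either the last is red, or the first one that is not red witnesses the second disjunct.

For (E2), suppose the scope fails at position j. Colour the children of x₁ of value less than j red, and all other nodes blue. No last child is red. A blue child satisfying θ has value greater than j, so it is not first and has no red predecessor. Hence the query fails.

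The maximal size of the seven basic queries grows by a constant factor per level, which gives the bound. ∎

### 3.3 The reduction

Put M = √N_{d−1}. Consider an alternating machine started on a blank tape, with its input built into its states. We use the following normal form. In state q reading a, Spoiler chooses e ∈ {0,1}. Builder must then choose a transition from a set Δ_e(q,a), and loses if it is empty. Accepting states idle forever. Assume that every play accepts or gets stuck within M−3 steps, and that the head starts in cell 1 and stays in cells 1,…,M−2.

A *tile* is a tape symbol or a transition. A row of tiles encodes a configuration, with the head cell holding the transition about to be executed. An M×M picture is *correct* if:

- its bottom row encodes the initial configuration;
- its two outer columns are blank;
- every other cell is as prescribed by the three cells beneath it, which determine either a tape symbol or the source (q,a) of a transition.

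Let Λ_e consist of all tape symbols and all transitions in the sets Δ_e(q,a). In the *picture game* the cells are filled row by row. For each cell Spoiler names e, and Builder places a tile from Λ_e. Builder wins if the picture is correct.

Builder has a winning strategy iff the machine accepts. If it accepts, he writes down the computation. If it rejects, Spoiler names throughout each row the bit dictated by her winning strategy for that configuration.

Number the cell in row r and column c by rM+c. Its row and column are then the two halves of its binary expansion. Each kind of error consists of at most four cells, in a first-order definable position, carrying a forbidden tuple of tiles. Treat tiles as atoms. Let Wrong be the query saying that some children of the root exhibit such an error, with their positions expressed by Lemma 5.

Take control atoms s, z, u, g and v₁,…,v_{n−1}, and put v₀ = s and v_n = z. Let Ax₀ be the conjunction of

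- **(A0)** (a_j^e → v_{j+1}) → v_j, for j < n and e ∈ {0,1}.

For 1 ≤ k ≤ d, let Ax_k be the conjunction of

- **(A1)** □s → s;
- **(A2)** s → □z;
- **(A3)** z → □g;
- **(A4)** □((λ_e → g) → u), for e ∈ {0,1}.

Here λ_e is b^e if k < d, and ⋁Λ_e if k = d. Put

φ = (⋀_{k≤d} □^{d−k} Ax_k) → s.

This formula has modal depth d. Impose the following rules at all levels where they make sense:

- **(R1)** ∃c(xRc ∧ u(c)) ⇒ s(x);
- **(R2)** ∃x∃c′(xRc ∧ xRc′ ∧ Succ(c,c′) ∧ u(c′)) ⇒ g(c);
- **(R3)** Wrong ⇒ z(x), for x the root.

**Proposition 6.** φ fails at the root of some tree model of height d obeying these rules iff Builder has a winning strategy.

*Proof.* (⇒) Work above a world where the root forces the axioms and lacks s. We prove the following by induction on k < d.

> **Claim.** If a node x of level k lacks s, and i < N_k, then in some later world x represents i and lacks z.

For k = 0, apply (A0) n times.

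Now let 1 ≤ k ≤ d, assume the Claim for k−1, and let x of level k lack s. By (A1), in a later world x has a child lacking s. By the Claim, in a still later world this child represents any number we choose and lacks z. By (A2), x still lacks s there. Repeating this, we reach a world in which x lacks s and has children c_j representing every j < N_{k−1}.

By (R1), c₀ lacks u. Suppose c_j lacks u, and let e be either bit. By (A4), in a later world c_j forces λ_e and lacks g. If j is not the last position, then c_{j+1} lacks u there, by (R2) and (E1). If j is last, then x lacks z by (A3).

For k < d, choose the digits of i as the bits. This proves the Claim.

For k = d, let Spoiler choose the bits, and let Builder play a tile from Λ_e that c_j carries. At the end the root lacks z. By (R3), Wrong is false, so by (E1) the picture is correct.

(⇐) Fix a winning strategy. Define a nondeterministic procedure Fill(x), which only adds nodes and labels.

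If x has level 0, then for j = 0,…,n−1, choose e and add a_j^e and v_j to x in one step.

If x has level k ≥ 1, proceed in three phases.

1. Repeatedly create an unlabelled child c and then run Fill(c). The loop may be left, but need not be, once every number less than N_{k−1} is the value of a child.
2. In one step, add s to x, z to all its children, and g to all its grandchildren.
3. For j = 0,…,N_{k−1}−1, choose e. In one step, add u and b^e to all children of value j, and add g to all children of value j−1. At the root, use the strategy's response to e in place of b^e.

By induction on the level, every partial run can be completed. Except at the root, a call can produce any value, and a completed call leaves its node permanently exact.

Take as worlds the finite partial runs of Fill(root), ordered by extension. The root initially lacks s. We check the axioms and rules.

- **(A0).** If x lacks v_j, continue to step j of its call and choose e. Then x carries a_j^e and lacks v_{j+1}.
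- **(A1).** If x lacks s, the run can be continued until x gets a new unlabelled child.
- **(A2), (A3).** These follow from phase 2, since no child is created afterwards at the nodes concerned.
- **(A4).** If a child c lacks u, continue to the step of phase 3 that treats its value, and choose e. Then c forces λ_e and lacks g.
- **(R1).** Phase 2 precedes phase 3.
- **(R2).** If c′ carries u, then it and its siblings are exact. By (E2), Succ(c,c′) implies that c has the preceding value. So c received g when c′ received u.
- **(R3).** By (E2), Wrong is false at the end of every complete run. By monotonicity it is false in every world. ∎

Lemma 4 now gives a special formula Ψ of modal depth at most d with

**Ψ ∉ IK iff the machine accepts.** (1)

It is computable in time 2^{O(d)} times a polynomial in n and the size of the machine.

### 3.4 Removing diamonds and changing the logic

Take fresh atoms t and f_A. Define χ⁻ from χ by replacing, recursively, each ◇A by

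□(A⁻ → f_A ∨ ¬f_A) → (¬□f_A ∨ ¬□¬f_A ∨ t). (2)

This preserves modal depth and increases size linearly.

**Lemma 7.** Let χ be special. If χ ∈ IK, then χ⁻ ∈ IK. If χ fails in an expanding model, then χ⁻ fails in an expanding model whose worlds carry the same Kripke frames.

*Proof.* The formula ◇A⁻ implies (2). Indeed, a successor forcing f_A yields ¬□¬f_A, and a successor forcing ¬f_A yields ¬□f_A. Since diamonds occur positively, χ implies χ⁻.

For the second claim, let E_w be the set of pairs (y,A) such that ◇A is a subformula of χ and y forces A at w. The new model has two kinds of worlds:

- *ordinary* worlds (w,σ), where σ maps E_w to {0,1};
- *top* worlds (w,σ), where σ assigns a bit to every pair (y,A) with y in the domain of w and ◇A a subformula of χ.

Both kinds carry the frame of w. Top worlds are maximal. An ordinary world (w,σ) lies below a world (w′,σ′) of either kind if w ≤ w′ and σ ⊆ σ′.

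Let f_A hold at y iff σ(y,A) = 1. In ordinary worlds the old atoms are as in w, and t is false. In top worlds the old atoms and t hold everywhere.

Since χ has no ⊥, the translation B⁻ of each subformula B holds everywhere in top worlds. We show by induction that B⁻ holds at x in an ordinary world (w,σ) iff B holds at x in w. The cases other than ◇ are immediate, because σ extends to every later E_{w′}.

For ◇A, the antecedent of (2) holds everywhere by the induction hypothesis. If x forces ◇A at w, the consequent holds as shown above. Otherwise σ(y,A) is undefined for every successor y. Then one top world over (w,σ) forces □f_A at x, and another forces □¬f_A. So the consequent fails. ∎

**Hardness for IK.** For fixed d, d-EXPSPACE equals alternating time exp_d(n^{O(1)}) [CKS]. Since M² = exp_d(n), equivalence (1) and Lemma 7 give the lower bounds for IK in Theorem 2. Taking n = 2 and letting d be an elementary function of the input length gives TOWER-hardness.

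**Hardness for the other logics.** Take fresh atoms l₁,…,l_d. Obtain Ψ′ from Ψ by relativizing each modality that lies under j others, to □(l_{j+1} → ·) or ◇(l_{j+1} ∧ ·). Then Ψ′ is special.

If Ψ′ fails in a tree model, keep in each world only the nodes whose path from the root carries l₁, l₂, … in order. The result refutes Ψ. So Ψ ∈ IK implies (Ψ′)⁻ ∈ IK.

If Ψ fails in a tree model, make l_j true exactly at depth j. Replace R by its transitive closure, or by its reflexive transitive closure. In both cases Ψ′ fails. Lemma 7 then gives an IGL countermodel and an IS4 countermodel to (Ψ′)⁻. The first is an IGL model because ≺ strictly increases the depth, which is at most d. This proves all the hardness claims of Theorem 1.

For d = 1 we may instead make R universal. Hence MIPC is EXPSPACE-hard.

## 4. Certificates and the upper bound for IK

From now on, fix a formula φ, let Σ be its set of subformulas, and put n = |Σ|. The *type* of a point of a model is the set of members of Σ that it forces.

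A *labelled frame* is a Kripke frame with labels ℓ(a) ⊆ Σ. It is *coherent* if the following hold for formulas in Σ:

- no label contains ⊥, and labels respect ∧ and ∨ classically and are closed under modus ponens;
- if □A ∈ ℓ(a), then A is in the label of every successor of a;
- ◇A ∈ ℓ(a) iff A is in the label of some successor of a.

Let ⊑ be the greatest relation such that a ⊑ a′ implies that ℓ(a) ⊆ ℓ(a′) and that each successor of a is ⊑ some successor of a′. It is a preorder. Extend it componentwise to R-paths of equal length.

A *demand* is a pair (π,C), where π is a finite R-path with last element a, and C ∈ Σ∖ℓ(a) has the form A→B or □A. It is *settled* if, respectively,

- A ∈ ℓ(a) and B ∉ ℓ(a), or
- some successor of a lacks A.

An *answer* to (π,C) is a settled demand (π′,C) with π ⊑ π′. A *certificate* is a coherent frame in which every demand has an answer.

**Lemma 8.** If some label of a certificate F omits φ, then φ ∉ IK. If F is also transitive, then φ ∉ IK4. If F is moreover finite and irreflexive, then φ ∉ IGL.

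*Proof.* Take the paths of F as points, ordered by ⊑. Let R be extension by one step or, in the transitive case, proper extension. The definition of ⊑ gives (FC), and passing to prefixes gives (BC).

Evaluate atoms by the last label of a path. By induction, a path forces C ∈ Σ iff C is in its last label. Answers handle the implications and boxes missing from that label, and coherence handles everything else.

In the finite irreflexive transitive case, paths have bounded length and ≺ increases length. So the model is an IGL model. ∎

**Proposition 9.** For φ of modal depth at most d, where d ≥ 1, membership in IK is decidable in space polynomial in exp_d(2n).

*Proof.* A *j-tree* is a pair (t,S). Its label t ⊆ Σ consists of formulas of modal depth at most j. Its set of successors S consists of (j−1)-trees, and is empty if j = 0. There are at most exp_{j+1}(2n) j-trees.

In this proof, paths start at d-trees, and coherence and demands at a j-tree concern only formulas of modal depth at most j. The proof of Lemma 8 applies with the same restriction.

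The alternating procedure Test(τ) first checks that τ is coherent throughout. It then universally chooses a demand starting at τ, accepting if there is none. It guesses an answer starting at some τ′, where either τ′ = τ or τ′ is strictly ⊑-above τ. In the first case it accepts, and in the second it calls Test(τ′).

A strict increase enlarges t or the downward closure of S. So there are at most n + exp_d(2n) recursive calls, each taking time polynomial in exp_d(2n). The accepted trees, together with their subtrees, form a certificate.

Conversely, take a countermodel to φ. Call a d-tree *realized* if it is the unfolding of one of its points, labelled by types. Realized trees are coherent. Their demands have answers in realized trees: move the endpoint to a settling point, lift the path by (BC), and observe that ≤ induces ⊑ by (FC).

For a realized τ = (t,S), let τ⁺ = (t,S⁺), where S⁺ is the union of the successor sets of all realized trees ⊑-equivalent to τ. Then τ⁺ is coherent and equivalent to τ.

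Each demand of τ⁺ comes from a realized tree equivalent to τ. It therefore has an answer in some realized τ₁, and hence in τ₁⁺. Either τ₁⁺ = τ⁺ or τ₁⁺ is strictly above τ⁺. So Test accepts every τ⁺.

Thus φ ∉ IK iff Test accepts some d-tree whose label omits φ. Alternating time is contained in deterministic space [CKS]. ∎

For MIPC, introduce an atom p_B for each subformula B = ○A, where ○ is □ or ◇. Let A′ result from A by replacing its maximal modal subformulas by their atoms. Consider the formula

⋀_{B=○A} [(○A′ → □p_B) ∧ (◇p_B → ○A′)] → □φ′.

It has modal depth 1, and it lies in IK iff φ ∈ MIPC. For one direction, add a root to a universal countermodel and interpret p_B as B. For the other, take the children of the root in a tree countermodel, with the universal relation; by induction A and A′ agree on them. This completes the proof of Theorem 2.

## 5. The upper bound for the transitive logics

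We show that every non-theorem of IK4 has a transitive certificate of elementary depth. There are three sources of depth to control. Answering an implication can split a cluster, answering a box adds a successor, and diamonds need witnesses.

### 5.1 Clusters in the canonical model

Let W be the model of Fact A. As a closed subspace of 2^{Formulas}, it is compact Hausdorff. Truth sets are clopen, and ≤ and R are closed relations.

By compactness, ≺ and ⪯ := ≤ ∪ ≺ are closed too. By (BC) and transitivity, ⪯ is a preorder containing R, and composing ≺ with ⪯ on either side stays within ≺. Write R⁼ for the reflexive closure of R.

By compactness and Zorn's lemma, for any closed preorder, each member of a closed set lies below a maximal member of that set. Here a member is *maximal* if it is equivalent to every member above it.

A *cluster* is an equivalence class of reflexive points under mutual R-accessibility. Clusters are closed sets. For sets of points, write U ≤ V if each member of U is ≤ some member of V. This partially orders the clusters: if X ≤ Y ≤ X, then a ≤-maximal member of X lies in Y, so X = Y.

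**Lemma 10 (absorption).** Let x ≤ x′ and let U be nonempty. Suppose each u ∈ U satisfies x R u R⁼ y for some y ≥ x. Then there is a cluster Z with x′ R Z and U ≤ Z. The same holds with R reversed throughout.

*Proof.* Take z R⁼-maximal in the closed set {z : z ≥ x and x′ R⁼ z}. For u ∈ U, (FC) gives z R u′ R⁼ y′ with u′ ≥ u and y′ ≥ x. By maximality y′ R⁼ z. So z is reflexive and u′ lies in its cluster. For the reversed statement use (BC). ∎

A *cell* is either a *point cell*, consisting of a single point, or a *cluster cell*, consisting of a whole cluster. The kind is part of the data. A *lift* of a cell X is a cell X′ ≥ X of the same kind.

**Lemma 11 (lifting).** If x ≤ x′ and x R Y for a cell Y, then x′ R Y′ for some lift Y′ of Y. The same holds with R reversed.

*Proof.* For point cells this is (FC), or (BC) in the reversed case. For a cluster Y, choose y ∈ Y and y′ ≥ y with x′Ry′. Then apply Lemma 10 to y ≤ y′ with U = Y. The reversed case is symmetric. ∎

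The *rank* of a cluster X is the number of types occurring in clusters X′ ≥ X. It lies between 1 and 2ⁿ and cannot increase under lifts. Call X *critical* if every cluster strictly above it has smaller rank.

**Lemma 12.** If a type t occurs in a cluster X, then it occurs in a critical cluster X′ ≥ X.

*Proof.* A cluster that is maximal among those in which t occurs is critical. So it suffices to check the hypothesis of Zorn's lemma.

Given a chain (X_i) of such clusters, take an ultrafilter on the chain that contains its final segments. Consider the limits of all families x_i ∈ X_i along it. As R is closed, these limits lie in one cluster. That cluster contains a point of type t. As ≤ is closed, it is above every X_i. ∎

### 5.2 Answering implications

A *W-tree* T is a finite tree of cells in which each parent is R-related to its children. Its frame |T| is the disjoint union of its cells, labelled by types. In |T|, aRb holds iff the cell of a is a proper ancestor of the cell of b, or a and b lie in the same cluster cell.

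Let π = (a_i) and π′ = (a′_i) be paths of equal length in |T| and |T′|. A *transition* from (T,π) to (T′,π′) is an R-preserving map e : |T| → |T′| such that

- a ≤ e(a) in W, for all a;
- ℓ(a_i) ⊆ ℓ(a′_i), and a′_i R⁼ e(a_i) in |T′|, for all i.

Transitions compose.

We build transitions by *surgery*. Let σ be a run of consecutive cells on a branch of T, and let σ′ be an R-chain of cells. Suppose that:

- the first cell of σ′ is a lift of the first cell of σ;
- e : |σ| → |σ′| preserves R, satisfies a ≤ e(a), and sends the last cell into the last cell.

Replace σ by σ′. Use Lemma 11 to lift the ancestors of σ, working towards the root. Then lift all remaining subtrees, working towards the leaves. A subtree that hung from a cell of σ now hangs from the image of that cell. Every cell outside σ is thus replaced by a lift, and e extends to all of |T|.

Define *k-blocks* as follows. A 0-block is a point cell. For k ≥ 1, a k-block is a nonempty R-chain of cells of one of three forms:

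- **(B1)** one cluster cell of rank at most k;
- **(B2)** a concatenation of at most seven (k−1)-blocks;
- **(B3)** αXβ, where X is a critical cluster cell of rank at most k, each of α and β is a concatenation of at most three (k−1)-blocks (possibly none), and the first and last cells of the whole chain are cluster cells ≥ X.

A k-block has at most 7^k cells. Replacing its cells by lifts that still form a chain gives a k-block again. The only case to note is (B3) with X lifted strictly. Then the rank of X drops, and the chain has form (B2).

**Lemma 13.** Let σ be a k-block on a branch of T, and let (π, A→B) be a demand of |T| ending in σ. Surgeries inside σ give a transition to some (T′,π′) in which (π′, A→B) is settled. They turn σ into a k-block whose first and last cells are lifts of the old first and last cells.

*Proof.* Let x be the endpoint of π. We use induction on k. If σ is a point cell, replace x by some x′ ≥ x that forces A and not B.

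If x lies in a constituent (k−1)-block of (B2) or (B3), apply the induction hypothesis to that constituent. All other cells are lifted. So the form is preserved, except that (B3) may become (B2).

In case (B1), use Lemma 12 to lift the cell to a critical cluster containing a point of the type of x. Use that point as the new endpoint. We are now in case (B3), with α and β empty.

It remains to treat (B3) with x ∈ X. We perform two surgeries.

*Folding.* The last cell of σ contains some y ≥ x, and x R u R y for every u in Xβ. Lemma 10 gives a cluster X⁺ with X R X⁺ that is ≥ every cell of Xβ. Symmetrically, there is a cluster X⁻ with X⁻ R X that is ≥ every cell of αX. Take X⁺ = X if β is empty, and X⁻ = X if α is empty.

Replace σ by X⁻XX⁺, mapping α into X⁻, X identically, and β into X⁺. If X⁻ or X⁺ equals X, merge it with the middle cell. Otherwise it has rank less than k, since X is critical. The result has form (B3), and the image of π still ends at x.

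*Splitting.* Choose x′ ≥ x that forces A and not B. Lemma 11 gives lifts X₁ and X₂ of X with X₁ R x′ R X₂. If both equal X, then x′ ∈ X, and we just change the endpoint to x′.

Otherwise replace X by X₁{x′}X₂, where {x′} is a point cell and e maps X into X₂. Let the new path end at x′. Its earlier entries from X go to points of X₁ that are ≥ them, and its other entries follow e. This is a transition.

The block now has at most five cells. All its clusters are ≥ X, and at most one equals X. Every other cell is a (k−1)-block. So the block has form (B3) or (B2). Both surgeries lift the first and last cells. ∎

### 5.3 Patterns and requests

A *pattern* is a coherent transitive labelled frame shaped as a tree of irreflexive points and clusters. We require at most n tree vertices on each branch, at most n children per vertex, and distinct labels within each cluster. Up to isomorphism there are at most 2^{2^{O(n²)}} patterns. A single irreflexive point with empty label is a pattern, denoted τ_∅.

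Fix an element z₀ in the root of each pattern. A *copy* of a pattern τ is an R-preserving map h : τ → W such that each h(z) forces ℓ(z). It spans a W-tree of the same shape as τ.

A *request* is a triple κ = (τ,z,C) with z ∈ τ and C ∈ Σ∖ℓ(z). A copy h of τ *fulfils* κ if h(z) does not force C, and h(z₀) is then a *realizer* of κ. The realizers of κ form a closed set, being a projection of a closed subset of W^τ.

For x ∈ W we use the following terms.

- κ is *possible at x* if x ≺ y for some realizer y.
- τ is *present at x* if x R h(z₀) for some copy h.
- τ is *alive at x* if all requests (τ,z,C) are possible at x and, whenever x forces □A ∈ Σ, every label of τ contains A. Otherwise τ is *dead at x*.

Presence is inherited upwards along ≤, by Lemma 11. Impossibility and death are inherited upwards along ⪯, because x ⪯ x′ ≺ y implies x ≺ y. All these properties are constant on cells.

**Lemma 14.** If x forces ◇A ∈ Σ, then some pattern that is present and alive at x has a label containing A.

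*Proof.* Choose an R⁼-maximal y among the successors of x forcing A. Take its cluster if y is reflexive, and the point y otherwise. For each ◇B ∈ Σ forced at y and not witnessed inside this cell, add a child by the same recipe.

By maximality, no formula is used twice on a branch. Keep one point of each type in each cluster. The result is a pattern. Its inclusion in W is a copy that fulfils all its requests, and all its points are successors of x. ∎

**Lemma 15.** If y ≺ y, there is a cluster L_y with L_y R y and {u : y ⪯ u ⪯ y} ≤ L_y.

*Proof.* For each such u we have y ≺ u ≺ y. By (BC) there are u′ ≥ u and y′ ≥ y with y′ R u′ R y. Apply the reversed Lemma 10 to the set of these u′. ∎

Fix one such L_y for each y with y ≺ y.

### 5.4 States

A *state* is a W-tree partitioned into 2ⁿ-blocks, each a run of consecutive cells on a branch. Every block except the one containing the root has a *tag*, which is a pattern or a request. We require:

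- **(S1)** A branch meets at most n+1 blocks with any given tag.
- **(S2)** If a block is tagged by a pattern τ, then τ is dead at its first cell.
- **(S3)** Suppose a block is the first on its branch to be tagged by a request κ, and let G be its first cell. Then either κ is impossible at G, or G is a cluster cell with G ≥ L_y for some ⪯-maximal realizer y of κ with y ≺ y.

Any single cell is a 2ⁿ-block. Conditions (S1)–(S3) survive any change that keeps the tree of blocks and lifts their first cells. In particular, Lemma 13 turns states into states, and so does a surgery that lifts a single cell.

For a state T, form the transitive frame T♯ from |T| by attaching to each cell, as new subtrees, all patterns that are present and alive at it. Call the added elements *floating*.

The frame T♯ is coherent. Lemma 14 supplies the witnesses for diamonds. Presence ensures that floating elements witness no diamond that is false at an ancestor. Aliveness ensures that they respect the boxes of their ancestors.

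Call a transition between states *tag-preserving* if the sequence of tags from the root to e(a) always equals the sequence from the root to a. The transitions of Lemma 13 are tag-preserving.

**Lemma 16.** Given a tag-preserving transition from (T,π) to (T′,π′), one can add subtrees to T′ to obtain a state T″ with π ⊑ π′, where the two paths are taken in T♯ and (T″)♯.

*Proof.* We extend e to the floating elements. Let τ float at a cell X of T. It is present at the image of X. If it is alive there, map it to the corresponding floating pattern.

If it is dead there, attach to the image of X the W-tree of a copy that witnesses presence, and map τ by that copy. Make each new cell a block tagged τ. Condition (S2) holds because death is inherited. No block from the root to X was tagged τ, because τ was alive at X. So (S1) holds too.

The extended map preserves R and increases labels, so a ⊑ e(a) for every a. Since a′_i R⁼ e(a_i), each successor of e(a_i) is a successor of a′_i. Together with ℓ(a_i) ⊆ ℓ(a′_i), this gives a_i ⊑ a′_i. ∎

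**Lemma 17.** Let T be a state, let π be a path in |T| ending at q, and let κ be possible at q. There is a tag-preserving transition to some (T′,π′), with T′ a state, such that the W-tree of a copy fulfilling κ lies among the successors of the endpoint of π′.

*Proof.* *Case 1: no block from the root to q is tagged κ.* Choose a ⪯-maximal realizer y with q ≺ y. Let S be the W-tree of a fulfilling copy with h(z₀) = y. If y ≺ y, give S the additional root L_y.

In either case the root of S contains some g ≥ y, so q ≺ g. By Lemma 11, the cell of q has a lift that is R-related to g. Install this lift by surgery, attach S to it, and put π′ = e(π).

Make each cell of S a block tagged κ. Then (S1) holds. If y ≺ y, the second alternative of (S3) holds. Otherwise maximality makes κ impossible at y, which is the first alternative.

*Case 2: some such block is tagged κ.* Let G be the first cell of the first one. Since κ is possible at q, it is possible at G. So G ≥ L_y, with y as in (S3).

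Take a realizer y₁ with q ≺ y₁. Every point u in the cells from G to that of q satisfies y ⪯ u ⪯ q ≺ y₁. Maximality gives y₁ ⪯ y. By Lemma 15, each such u is ≤ some point of L_y. In particular G ≤ L_y ≤ G, so G = L_y and hence G R y.

Attach directly to G the W-tree of a fulfilling copy with h(z₀) = y. Make each new cell a block tagged κ. A new branch meets at most n+1 blocks tagged κ, so the result is a state.

Let e be the inclusion. Obtain π′ by replacing each entry u of π that lies in G or in a descendant of G by a point of G that is ≥ u. That point is R-related to u in |T′|, so this is a transition. ∎

**Proposition 18.** The disjoint union of the frames T♯, over all states T, is a certificate.

*Proof.* Coherence was shown above. Let (π,C) be a demand in T♯.

Suppose first that π ends in |T|, so that it lies entirely in |T|. If C is an implication, apply Lemmas 13 and 16. If C = □A, the request (τ_∅,z₀,A) is possible at the endpoint, and we apply Lemmas 17 and 16. In both cases we obtain an answer.

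Now suppose π ends at an element z of a pattern τ floating at a cell X. Write π = π₀π₁, with π₀ in |T| and π₁ in τ. We may assume that π₀ ends in X, since by transitivity an inserted entry can be deleted from the answer.

The request (τ,z,C) is possible at X, because τ is alive there. Lemmas 17 and 16 give a state T″ and a path π′₀h(π₁) in |T″| with π ⊑ π′₀h(π₁). The last label of this path omits C. By the first case the resulting demand has an answer, which also answers (π,C). ∎

### 5.5 The decision procedures

**IK4.** If φ ∉ IK4, a single point cell refuting φ is a state. So the certificate of Proposition 18 has a label omitting φ.

Let Q ≤ 2^{2^{O(n²)}} be the number of tags. By (S1), every branch of every T♯ has at most

D = (1 + (n+1)Q) · 7^{2ⁿ} + n

tree vertices. This bound is elementary in n.

Factor the certificate by label-preserving bisimilarity. The quotient is transitive and coherent. It is still a certificate, since its paths lift to the original frame and bisimilar elements are ⊑-equivalent.

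The class of an element is determined by its label, the kind of its tree vertex, the set of labels at that vertex, and the set of classes at proper descendants. So the number c_h of classes of height at most h satisfies

c_{h+1} ≤ 2^{n + 1 + 2ⁿ + c_h}.

Hence the quotient has at most exp_{O(D)}(1) elements.

By Lemma 8, φ ∉ IK4 iff some transitive certificate within this size bound has a label omitting φ.

A finite candidate F can be checked in time exponential in |F| and n. Coherence and ⊑ take polynomial time. For each C, consider the paths that form a demand with C, and the paths for which that demand has an answer. Both sets are recognized by nondeterministic automata with O(|F|) states over the alphabet F, and we test inclusion. Exhaustive search therefore puts IK4 in TOWER.

**IS4.** Replace □A by A∧□A and ◇A by A∨◇A, recursively. Evaluating the translated formula amounts to evaluating the original one over R⁼. Reflexive closure preserves transitivity, (FC) and (BC). So this is an elementary reduction of IS4 to IK4.

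**IGL.** Run the same construction with any IGL countermodel in place of W. It has no clusters and no y with y ≺ y, so Lemmas 10, 12 and 15 are not needed. The remaining uses of compactness follow from the chain condition. It supplies the maximal witnesses in Lemma 14. In Lemma 17 it supplies a realizer at which κ is impossible, so Case 2 never arises.

The resulting certificate has no clusters and has bounded depth, so its finite quotient is irreflexive. By Lemma 8, it suffices to search for irreflexive transitive certificates within the same size bound.

Proposition 9 puts IK in TOWER as well. Together with Section 3, this proves Theorem 1. ∎
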